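# Cavity Method: Analyticity of the Random K-SAT Entropy up to Condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cavity method gives a replica symmetric (RS) formula for the entropy of random K-SAT. It also predicts that the first thermodynamic singularity is the condensation threshold $\alpha_c$, where this formula stops being exact. For every $K\ge3$ and every temperature, zero included, we prove that the entropy is infinitely differentiable below $\alpha_c$. It is real-analytic there, except possibly at the single density $1/(K(K-1))$, and it is not analytic at $\alpha_c$. We first set up the cavity equation and state the result. We then show that an exact RS solution is a stable, non-degenerate solution of that equation, with no small parameter and no assumption on the decay of correlations. Finally we follow the solution as the density varies. For large $K$ it follows that the entropy is analytic across the clustering transition and up to $\alpha_c=2^K\log2-\frac32\log2+o_K(1)$.

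**Contents**

1. The replica symmetric solution and its singularities
2. Stability of the cavity solution
3. The entropy as a function of the clause density

## 1 The replica symmetric solution and its singularities

### 1.1 The random K-SAT model

Fix $K\ge3$. A random formula has $N$ Boolean variables and $M=\lfloor\alpha N\rfloor$ independent clauses. Each clause contains $K$ distinct uniformly chosen variables, negated independently with probability $1/2$. Let $E(x)$ be the number of clauses violated by the assignment $x$. For $\beta\in(0,\infty]$ we set
$$Z=\sum_{x\in\{0,1\}^N}e^{-\beta E(x)},\qquad \theta=1-e^{-\beta}\in(0,1].$$
At $\beta=\infty$, $Z$ is the number of solutions. The *free entropy* $s(\alpha)$ is the limit in probability of $N^{-1}\log Z$, when this limit exists and is finite.

For $\beta=\infty$, let $\alpha_s$ be the supremum of the densities at which the formula is satisfiable with probability tending to one. For $\beta<\infty$ we put $\alpha_s=\infty$. The branching number of the factor graph and its percolation threshold are
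$$b=K(K-1)\alpha,\qquad \alpha_p=\frac1{K(K-1)} .$$

### 1.2 The cavity equation and the Bethe free entropy

We use the RS equations of Del Ferraro, Wang, Martí and Mézard (2014), written in terms of fields. A cavity field $h$ gives a literal the probability $\zeta(h)=1/(1+e^{-h})$ of being false. A clause that receives $K-1$ fields sends the bias
$$u(h_1,\dots,h_{K-1})=-\log\Big(1-\theta\prod_{j<K}\zeta(h_j)\Big).$$
Since $1-\theta\prod_l\zeta(h_l)\ge1-\zeta(h_j)$, for every $j$ we have
$$0<u\le\log2+|h_j|,\qquad 0<\partial_ju\le\prod_{l\ne j}\zeta(h_l).\tag{1}$$

Given a law $\mu$ on $\mathbb R$, let $\nu(\mu)$ be the law of $u$ when the $h_j$ are i.i.d. with law $\mu$. Let $U,U'$ be independent sums of a Poisson$(K\alpha/2)$ number of independent biases with law $\nu(\mu)$. The density evolution map is
$$T_\alpha\mu=\text{law of }U-U'.$$
A *fixed point* always means a probability law on $\mathbb R$ with $T_\alpha\pi=\pi$.

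On the set $\mathcal P_1$ of laws with a finite first moment, the Bethe free entropy is
$$P_\alpha(\mu)=\mathbb E\log\big(e^{-U}+e^{-U'}\big)+(K-1)\alpha\,c(\mu),\tag{2}$$
where $c(\mu)=C(\mu,\dots,\mu)$ and
$$C(\mu_1,\dots,\mu_K)=-\int\log\Big(1-\theta\prod_{j\le K}\zeta(h_j)\Big)\prod_{j\le K}\mu_j(dh_j)=\sum_{n\ge1}\frac{\theta^n}{n}\prod_{j\le K}\mu_j(\zeta^n).\tag{3}$$
Here $\mu(f)=\int f\,d\mu$. By (1), $P_\alpha$ is Lipschitz in the Wasserstein distance $W_1$, locally uniformly in $\alpha$.

We call a density $\alpha$ *replica symmetric* if $s(\alpha)$ exists and equals $P_\alpha(\pi)$ for some fixed point $\pi$. The *condensation threshold* is the end of the RS phase:
$$\alpha_c=\sup\{a:\ \text{every }\alpha\in(0,a)\text{ is replica symmetric}\}.$$

### 1.3 Phase transitions

Formula (2) is due to Monasson and Zecchina (1996). It is an upper bound at every density (Franz and Leone, 2003; Panchenko and Talagrand, 2004). At positive temperature its hierarchical extension is exact (Panchenko, 2026).

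The RS formula was proved by Montanari and Shah (2007) for $\beta<\infty$ when
$$b\,\big(1-\tfrac14e^{-K\alpha/2}\big)\big(1-\tfrac12e^{-K\alpha/2}\big)^{K-2}<1.$$
Chatterjee et al. (2025) proved it for $\beta=\infty$ up to the Gibbs uniqueness threshold, and in particular for $b<2$. They use a Poisson number of clauses. This makes no difference near $\alpha_p$, because $Z$ is monotone in $M$ and the limit is continuous there (Section 3.3). Thus $\alpha_c>\alpha_p$ at every temperature. For large $K$ and $\beta=\infty$, He, Li and Yang (2026) proved the RS formula up to $2^K\log2-\frac32\log2+o_K(1)$, and showed that condensation of the solutions begins there.

These results say where the RS formula holds. They leave open whether the formula has singularities of its own. The cavity method predicts that the clustering transition is invisible in the entropy, and that condensation is the first true phase transition (Krzakala et al., 2007; Montanari, Ricci-Tersenghi and Semerjian, 2008). In random graph colouring the RS entropy is an explicit affine function, so its analyticity is not an issue (Bapst et al., 2016). In K-SAT it depends on the solution of an infinite-dimensional equation. For hard constraints we know of no earlier proof of analyticity at any density above $\alpha_p$.

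**Theorem.** *Let $K\ge3$ and $\beta\in(0,\infty]$.*

1. *For $0<\alpha<\alpha_c$, the functional $P_\alpha$ has a unique minimizer $\pi_\alpha$ in $\mathcal P_1$. It is a fixed point, and $s(\alpha)=P_\alpha(\pi_\alpha)$.*
2. *The function $s$ is $C^\infty$ on $(0,\alpha_c)$ and real-analytic on $(0,\alpha_p)\cup(\alpha_p,\alpha_c)$.*
3. *On these two intervals, $\alpha\mapsto\pi_\alpha$ is real-analytic in the norm $\|\mu\|=\int(1+|h|)\,d|\mu|$. For small $\tau>0$, the damped iteration $\mu\mapsto(1-\tau)\mu+\tau T_\alpha\mu$ converges to $\pi_\alpha$ exponentially fast from all laws close enough to it in this norm.*
4. *If $\alpha_c<\infty$, no real-analytic function equals the free entropy throughout a neighbourhood of $\alpha_c$. If $\alpha_c<\alpha_s$, the fixed point $\pi_\alpha$ and the value $P_\alpha(\pi_\alpha)$ nevertheless continue analytically past $\alpha_c$.*

We do not decide whether $s$ is analytic at $\alpha_p$. Nor do we compute $\alpha_c$ for small $K$, where the predicted value for $K=3$ is about $3.86$. For large $K$ we identify $\alpha_c$ in Section 3.4.

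The difficulty is that the linearization of $T_\alpha$ is $b$ times a Markov kernel, and $b$ can be of order $K^22^K$. We control its eigenvalues by the convexity of $\log Z$ in a field acting on pure literals. We control the rest of its spectrum by showing that only finite trees contribute to it.

### 1.4 Tails and support of the cavity fields

**Lemma 1.** *A fixed point $\pi$ at a density $\alpha>0$ is symmetric, has support $\mathbb R$, and satisfies $\pi(e^{t_0|h|})\le2$ for some $t_0>0$. The same $t_0$ works for any tight family of fixed points with bounded densities $\alpha$.*

*Proof.* Symmetry is clear. The support of $\pi$ is the closed group generated by the support of $\nu(\pi)$. It is non-trivial because $u>0$, so it is unbounded below. Hence $\nu(\pi)$ has arbitrarily small positive numbers in its support, and the group is $\mathbb R$.

Choose $R$ with $\pi(|h|>R)\le\epsilon:=1/(8K\alpha)$. Then choose $t_0\le1$ with $K\alpha(2^{t_0}e^{t_0R}-1)\le1/4$. For a cutoff $H$, put $A(t)=\pi(e^{t\min(|h|,H)})$. Two independent fields satisfy
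$$\mathbb E\,e^{t\min(|h_1|,|h_2|,H)}=1+\int_0^Hte^{ty}\,\pi(|h|>y)^2\,dy\le e^{tR}+\epsilon\,(A(t)-1).$$
Since $K\ge3$, (1) gives $u\le\log2+\min(|h_1|,|h_2|)$. The fixed point equation therefore yields
$$A(t)\le\exp\Big(K\alpha\big[2^t\big(e^{tR}+\epsilon(A(t)-1)\big)-1\big]\Big).$$
So for $t\le t_0$, the bound $A(t)\le2$ implies $A(t)\le e^{1/2}<2$. As $A$ is continuous and $A(0)=1$, we get $A(t_0)\le2$. Let $H\to\infty$. ∎

## 2 Stability of the cavity solution

### 2.1 A field on the pure literals

Fix $d\ge1$, and consider the variables that occur exactly $d$ times, always unnegated. Their asymptotic fraction, and the cavity estimate of the probability that one of them is false, are
$$w_d=e^{-K\alpha}\frac{(K\alpha/2)^d}{d!},\qquad D_d(\mu)=\mathbb E\,\frac1{1+e^{u_1+\dots+u_d}},$$
where the $u_i$ are i.i.d. with law $\nu(\mu)$.

We apply a field to these variables and run the Franz–Leone interpolation. The field depends on the degrees, so the interpolation must keep them fixed. Such interpolations are due to Franz, Leone and Toninelli (2003). The random walk used below follows Salez (2016) and Lelarge and Oulamara (2018).

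**Lemma 2.** *Let $\phi\in\mathbb R$, and suppose that $\Pr(N^{-1}\log Z\ge\phi-\eta)\to1$ for every $\eta>0$. Then for each $d$ there is $r\in[0,1]$ such that*
$$\phi+\varepsilon r\le P_\alpha(\mu)+w_d\Big(\varepsilon D_d(\mu)+\frac{\varepsilon^2}8\Big)\qquad\text{for all }\mu\in\mathcal P_1,\ \varepsilon\in\mathbb R.\tag{4}$$

*Proof.* First let $\beta<\infty$. Since $\log Z\ge-\beta M$, we have $\liminf N^{-1}\mathbb E\log Z\ge\phi$. We may fill the $KM$ slots of the clauses with i.i.d. uniform literals. The expected number of clauses with a repeated variable is $O(1)$, so this changes $\mathbb E\log Z$ by $O(1)$.

Let $R(x)$ count the variables of the above type that are false in $x$. This function depends on the formula only through the multiset of its $KM$ literals. Let $\chi_\ell(x)$ be the indicator that the literal $\ell$ is false.

For $Kt+n\le KM$, let $F(t,n)$ be the expected log partition function of the system whose weight is the product of:

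- the factor $e^{\varepsilon R(x)}$;
- $t$ clauses $1-\theta\chi_{\ell_1}\cdots\chi_{\ell_K}$, which use $Kt$ slots;
- $n$ factors $e^{-u\chi_\ell}$, which use $n$ other slots, with independent biases of law $\nu(\mu)$.

By exchangeability, the choice of slots is irrelevant.

Suppose that $B=KM-Kt-n\ge K$ slots are unused. Condition on the system and on the multiset of unused literals. For replicas $x^1,\dots,x^k$ drawn from its Gibbs measure $\langle\cdot\rangle$, let $O_k$ be the average of $\chi_\ell(x^1)\cdots\chi_\ell(x^k)$ over the unused literals. Put $m_k=\mu(\zeta^k)$. Expanding the logarithm gives
$$F(t,n+1)-F(t,n)=-\sum_{k\ge1}\frac{\theta^k}k\,m_k^{K-1}\,\mathbb E\langle O_k\rangle,$$
$$F(t+1,n)-F(t,n)=-\sum_{k\ge1}\frac{\theta^k}k\,\mathbb E\langle O_k^K\rangle+O(1/B).$$
The error, at most $\beta K^2/B$, comes from drawing the $K$ literals with replacement. Since $O_k^K\ge Km_k^{K-1}O_k-(K-1)m_k^K$, we obtain
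$$\tfrac1KF(t+1,n)+\big(1-\tfrac1K\big)F(t,n)\le F(t,n+1)+\big(1-\tfrac1K\big)c(\mu)+O(1/B).\tag{5}$$

Start a walk at $(0,n_0)$, where $n_0=KM-\lceil2N^{2/3}\rceil$. At each of $n_0$ steps, decrease $n$ by one, and increase $t$ by one with probability $1/K$. After $j$ steps the number of unused slots is $\lceil2N^{2/3}\rceil+j-Kt_j$.

Stop the walk if the martingale $j-Kt_j$ exceeds $N^{2/3}$ in absolute value. By Kolmogorov's inequality this has probability $O(N^{-1/3})$. Moreover $|F|=O(N)$, and one factor changes $F$ by at most $\beta$. Summing (5) along the stopped walk gives
$$F(M,0)\le F(0,KM)+(K-1)Mc(\mu)+O(N^{2/3}).$$

The system $(0,KM)$ factorizes over the variables, so
$$\frac{F(0,KM)}N\to\mathbb E\log(e^{-U}+e^{-U'})+w_d\,\mathbb E\log\Big(1+\frac{e^\varepsilon-1}{1+e^{u_1+\dots+u_d}}\Big).$$
By Hoeffding's lemma, the last expectation is at most $\varepsilon D_d(\mu)+\varepsilon^2/8$. By Jensen's inequality,
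$$F(M,0)\ge\mathbb E\log Z+\varepsilon\,\mathbb E\langle R\rangle_0,$$
where $\langle\cdot\rangle_0$ is the Gibbs average of the full formula without the field. Any subsequential limit $r$ of $N^{-1}\mathbb E\langle R\rangle_0$ satisfies (4).

For $\beta=\infty$, the hypothesis also holds at every finite $\beta'$, because $Z$ decreases with the inverse temperature. Let $\beta'\to\infty$ along a sequence on which $r$ converges. The right side of (4) converges by (1) and dominated convergence. ∎

We say that a fixed point $\pi$ of $T_\alpha$ is *coercive* if
$$P_\alpha(\mu)-P_\alpha(\pi)\ge2w_d\big(D_d(\mu)-D_d(\pi)\big)^2\qquad\text{for all }\mu\in\mathcal P_1,\ d\ge1.\tag{6}$$

**Proposition 3.** *A fixed point with $P_\alpha(\pi)=s(\alpha)$ is coercive. A coercive fixed point is the unique minimizer of $P_\alpha$.*

*Proof.* Apply (4) with $\phi=P_\alpha(\pi)$. Taking $\mu=\pi$ and letting $\varepsilon\to0$ from both sides shows that $r=w_dD_d(\pi)$. The choice $\varepsilon=4(D_d(\pi)-D_d(\mu))$ then gives (6).

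For uniqueness we use the expansion
$$\Big|\frac1{1+e^y}-\sum_{n=1}^m(-1)^{n-1}e^{-ny}\Big|\le e^{-(m+1)y},\qquad y\ge0.\tag{7}$$
Let $a_n$ and $a_n'$ be the means of $e^{-nu}$ under $\nu(\pi)$ and $\nu(\mu)$. Both sequences are positive and strictly decreasing. If $\mu$ is a minimizer, then $D_d(\mu)=D_d(\pi)$ for all $d$. If $m$ were the first index with $a_m\ne a_m'$, then (7) would give
$$|a_m^d-(a_m')^d|\le a_{m+1}^d+(a_{m+1}')^d,$$
which fails for large $d$. So $a_n=a_n'$ for all $n$. Since $\mathbb E(1-e^{-u})^n=\theta^n\mu(\zeta^n)^{K-1}$, the variable $\zeta$ has the same moments under $\mu$ and $\pi$. Hence $\mu=\pi$. ∎

This proves part 1 of the Theorem.

### 2.2 The linearized cavity equation

Let $X$ be the space of complex measures on $\mathbb R$ with finite norm $\|\mu\|=\int(1+|h|)\,d|\mu|$. Let $X_0$ be the subspace of measures of total mass zero. The space $X$ is a Banach algebra under convolution.

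By (1), the image $\nu(\mu)$ of $\mu^{\otimes(K-1)}$ under $u$ is a continuous polynomial map from $X$ to $X$. Writing $\check\nu$ for the reflection of $\nu$, we have
$$\text{law}(U)=\exp_*\!\Big(\tfrac{K\alpha}2(\nu-\delta_0)\Big),\qquad T_\alpha\mu=\exp_*\!\Big(\tfrac{K\alpha}2(\nu+\check\nu-2\delta_0)\Big).\tag{8}$$
The integrands in (2) and (3) grow at most linearly. Hence $T_\alpha\mu$ and $P_\alpha(\mu)$ extend to holomorphic maps on $\mathbb C\times X$, bounded on bounded sets.

At a probability law $\mu$ and a real $\alpha>0$, differentiating (8) gives
$$DT_\alpha(\mu)v=b\int\kappa_x\,v(dx),\qquad\kappa_x=\text{law of }\ h+\sigma\,u(x,h_2,\dots,h_{K-1}).\tag{9}$$
Here $h\sim T_\alpha\mu$, the $h_j\sim\mu$ and the fair sign $\sigma$ are independent. At a fixed point we write $L=DT_\alpha(\pi)$. This operator preserves $X_0$.

**Lemma 4.** *At a coercive fixed point, every eigenvalue of $L$ on $X_0$ is real and strictly less than $1$.*

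*Proof.* Adding a bias $u$ to $U$ changes $\log(e^{-U}+e^{-U'})$ by
$$\log\big(1-(1-e^{-u})\,\zeta(U'-U)\big),$$
and similarly for $U'$. So for $v\in X_0$ and any $\mu\in X$ of mass one,
$$DP_\alpha(\mu)v=b\,C(\mu-T_\alpha\mu,\,v,\,\mu,\dots,\mu).$$
At $\pi$ the first derivative vanishes, and the second is
$$D^2P_\alpha(\pi)[v,v']=b\,Q\big((I-L)v,v'\big),\qquad Q(v,v')=C(v,v',\pi,\dots,\pi).$$
By (3), $Q(v,\bar v)>0$ for every non-zero $v\in X_0$.

Take $v=f\pi$ with $f$ real, bounded and of mean zero. Then $\pi+tv$ is a probability law for small real $t$. Expanding (6) to second order in $t$ gives
$$b\,Q\big((I-L)v,\bar v\big)\ge4w_d\,|D_d'v|^2,\tag{10}$$
where
$$D_d'v=d(K-1)\int\mathbb E\,\frac1{1+e^{y+u_2+\dots+u_d}}\ \lambda(dy)$$
and $\lambda$ is the image of $v\otimes\pi^{\otimes(K-2)}$ under $u$.

We next extend (10) to all of $X_0$. Both sides are integrals of continuous kernels against $v\otimes\bar v$. These kernels are bounded, because $K\ge3$ leaves at least one copy of $\pi$ in $Q$, so that the kernel of $Q$ is at most $\log2+\pi(|h|)$. Since $\pi$ has full support, every probability law is a weak limit of laws with bounded density with respect to $\pi$. Applying this to the normalized positive and negative parts of $v$ proves (10) for all real $v\in X_0$. For complex $v$, add the inequalities for the real and imaginary parts and use the symmetry of $D^2P_\alpha$.

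Now let $v\ne0$. We have
$$\lambda\big((1-e^{-y})^n\big)=\theta^n\pi(\zeta^n)^{K-2}v(\zeta^n),$$
so there is a first $m\ge1$ with $\lambda(e^{-my})\ne0$. By (7),
$$\frac{|D_d'v|}{d(K-1)}\ge|\lambda(e^{-my})|\,a_m^{d-1}-|\lambda|(\mathbb R)\,a_{m+1}^{d-1},$$
which is positive for large $d$. If $Lv=zv$, then (10) shows that $(1-z)Q(v,\bar v)$ is a strictly positive real number. ∎

### 2.3 Finite and infinite trees

The spectrum of $L$ need not consist of eigenvalues. To control the rest of it, we need some regularity of $\pi$.

Consider the Galton–Watson tree in which each variable has Poisson$(K\alpha)$ child clauses, each with a fair sign and $K-1$ child variables. The number of child variables has generating function
$$\Phi(y)=\exp\big(K\alpha(y^{K-1}-1)\big).$$
The extinction probability $q$ is the smallest root of $\Phi(y)=y$ in $[0,1]$. By strict convexity of $\Phi$,
$$\Phi'(q)=b\,q^{K-1}<1\qquad\text{whenever }\alpha\ne\alpha_p.\tag{11}$$

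For 2-SAT, the atoms and the continuous part of the law of the marginals were studied by Müller, Neininger and Zhu (2024). We need a bound on the whole singular part, and we derive it from the following result.

**Fourier decay** (Li, 2022; Theorem 1.5 of the arXiv version). *Let $g$ be a random element of $SL_2(\mathbb R)$. Assume that $\mathbb E\|g\|^\epsilon<\infty$ for some $\epsilon>0$, and that the support of its law generates a Zariski dense subgroup. Let $\omega$ be its unique stationary law on the projective line. Then there are $\epsilon_0,\epsilon_1>0$ such that, for all large $\xi$,*
$$\Big|\int e^{i\xi\varphi}\,\psi\,d\omega\Big|\le\xi^{-\epsilon_1}$$
*for all real $\varphi,\psi$ with $|\psi|\le1$, $\|\varphi\|_{C^2}+\mathrm{Lip}(\psi)\le\xi^{\epsilon_0}$, and $|\varphi'|\ge\xi^{-\epsilon_0}$ on the support of $\psi$.*

The link with the cavity equation is that a bias acts on each incoming field by a Möbius map:
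$$u(x,h_2,\dots,h_{K-1})=u_\gamma(x):=\log\frac{1+e^x}{1+\gamma e^x},\qquad\gamma=1-\theta\prod_{j=2}^{K-1}\zeta(h_j)\in(0,1).\tag{12}$$

**Lemma 5.** *The part of a fixed point $\pi$ that is singular with respect to Lebesgue measure has mass $q'\le q$.*

*Proof.* We may assume that $q<1$. Draw each incoming field by first choosing between the singular and the absolutely continuous part of $\pi$. The outgoing field has a non-vanishing derivative in each input. It is therefore absolutely continuous as soon as one input is. This gives $q'\le\Phi(q')$. Since $\Phi(y)<y$ on $(q,1)$, it suffices to show that $q'<1$.

*A stationary measure.* By Kolmogorov's extension theorem, we can put fields on the tree that satisfy the cavity recursion everywhere, with root law $\pi$. Given the first generation, the subtrees of the child variables, with their fields, are independent copies of the whole.

Let $\pi_\infty$ be the law of the root field given that the tree is infinite. Then $\pi\ge(1-q)\pi_\infty$. Flipping the signs of the root clauses shows that $\pi_\infty$ is symmetric.

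On an infinite tree, let $x$ be the field of the first child variable whose subtree is infinite. The root field is $t+\sigma u_\gamma(x)$, where $\sigma$ and $\gamma$ belong to the clause containing this child, and $t$ is the contribution of the other clauses. The field $x$ has law $\pi_\infty$ and is independent of $(t,\sigma,\gamma)$. By symmetry we may replace $x$ by $\sigma x$. Thus the law of $e^x$ is stationary for the random Möbius map with matrix
$$\begin{pmatrix}e^t&e^t\\ \gamma&1\end{pmatrix}\ \text{ if }\sigma=1,\qquad\begin{pmatrix}e^t&\gamma e^t\\ 1&1\end{pmatrix}\ \text{ if }\sigma=-1.$$
Both determinants equal $e^t(1-\gamma)>0$. Let $g$ be this matrix normalized to determinant one.

*The moment condition.* We have $\|g\|^2\le4e^{|t|}/(1-\gamma)$. Both $|t|$ and $\log(\theta/(1-\gamma))$ are at most the sum of $\log2+|h_j|$ over all child variables. By Lemma 1 this sum has a finite exponential moment. Hence $\mathbb E\|g\|^\epsilon<\infty$ for small $\epsilon$.

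*Zariski density.* With positive probability, the first clause has sign $+1$ and its first variable has an infinite subtree. On this event $t$ and $\gamma$ are independent, and $t$ has full support by the argument of Lemma 1. So for some $\gamma\in(0,1)$, the support of $g$ contains all the maps
$$z\mapsto e^t\,\frac{1+z}{1+\gamma z},\qquad t\in\mathbb R.$$
The group they generate contains the dilations. It also contains a conjugate of the dilation group whose fixed points are $1$ and $1/\gamma$. A proper Lie subalgebra of $\mathfrak{sl}_2$ that contains the diagonal matrices is triangular, so it fixes $0$ or $\infty$. The Zariski closure is therefore all of $SL_2$.

*Conclusion.* Choose a smooth compactly supported $\psi:\mathbb R\to[0,1]$ with $\pi_\infty(\psi)>0$. Now let $\gamma$ be given by (12) with unconditioned $h_j\sim\pi$, and choose a compact $J\subset(0,1)$ with $\Pr(\gamma\in J)>0$. For $\gamma\in J$, the functions $u_\gamma$ are uniformly $C^2$ near the support of $\psi$, with derivatives bounded away from zero. We cut them off smoothly outside a neighbourhood of that support and apply Li's theorem. It shows that the non-zero measure
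$$\rho=\mathbb E\big[\mathbf 1_{\gamma\in J}\,(u_\gamma)_*(\psi\pi_\infty)\big]$$
has Fourier transform $O(|\xi|^{-\epsilon_1})$. So $\rho^{*m}$ has a density when $m\epsilon_1>1$. We have $\nu(\pi)\ge(1-q)\rho$, so by (8) the law $\pi$ dominates a positive multiple of $\rho^{*m}$. Hence $q'<1$. ∎

**Proposition 6.** *At a coercive fixed point with $\alpha\ne\alpha_p$, the spectrum of $L$ on $X_0$ lies in $\{\operatorname{Re}z<1\}$.*

*Proof.* In (9), write $\kappa_x=\kappa_x^s+\kappa_x^a$. The first term is the contribution in which all the $K-1$ fields $h,h_2,\dots,h_{K-1}$ are drawn from the singular part of $\pi$. Split $L=L^s+L^a$ accordingly. By (1), uniformly in $x$,
$$|h+\sigma u(x,h_2,\dots,h_{K-1})|\le|h|+|h_2|+\log2.\tag{13}$$

In the equivalent norm $\int(1+\eta|h|)\,d|v|$, Lemma 5 and (13) bound the norm of $L^s$ by
$$r_0=b\,q^{K-1}+b\,\eta\,\big(2\pi(|h|)+\log2\big).$$
By (11), $r_0<1$ for small $\eta$.

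Next we show that $x\mapsto\kappa_x^a$ is continuous in $X$. Condition on $\sigma$, on the part of $\pi$ from which each field is drawn, and on all the fields except one absolutely continuous field $y$. The output is a smooth function of $(x,y)$ with non-vanishing derivative in $y$. The image of a continuous compactly supported density of $y$ therefore depends continuously on $x$ in $L^1$. By approximation, the same holds for any density. Dominated convergence gives continuity in total variation, and the integrable bound (13) upgrades it to continuity in $X$.

By (13), $\kappa_x^a$ is also bounded in $X$. So $\kappa_x^a/(1+|x|)$ is continuous and vanishes at infinity, and its range is relatively compact. The operator $L^a/b$ maps the unit ball into the closed absolutely convex hull of this range. Hence $L^a$ is compact.

For $|z|>r_0$, the operator $z-L$ is thus Fredholm of index zero on $X$. The same holds on the invariant subspace $X_0$, which has codimension one. Every point of the spectrum with $|z|>r_0$ is therefore an eigenvalue, and Lemma 4 applies to it. ∎

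## 3 The entropy as a function of the clause density

### 3.1 Population dynamics and the analytic branch

Throughout this subsection, $\pi$ is a coercive fixed point at a density $\alpha_0\ne\alpha_p$. Consider the damped map
$$S_\alpha\mu=(1-\tau)\mu+\tau T_\alpha\mu .$$
It describes population dynamics with an infinite population, of which a fraction $\tau$ is renewed at each step.

By Proposition 6, for small $\tau>0$ the operator $(1-\tau)I+\tau L$ has spectral radius less than one on $X_0$. It is therefore a strict contraction in an equivalent norm. By continuity, for complex $\alpha$ near $\alpha_0$, the map $S_\alpha$ is a uniform contraction of a small closed ball around $\pi$ in $\pi+X_0$.

The iterates $S_\alpha^n\pi$ are holomorphic in $\alpha$ and converge uniformly. For real $\alpha$ they are probability laws. Their limit is thus an analytic family of fixed points,
$$\tilde\pi_\alpha=\lim_{n\to\infty}S_\alpha^n\pi,\qquad\tilde\pi_{\alpha_0}=\pi,\tag{14}$$
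and each of them attracts the whole ball exponentially fast.

We must still show that this branch is the physical one. A priori the physical fixed points are close to $\pi$ only in the weak topology, so uniqueness in the ball is not enough.

**Lemma 7.** *Let $\alpha_n\to\alpha_0$, and let $\mu_n$ be fixed points of $T_{\alpha_n}$ that converge weakly to $\pi$. Then $\mu_n=\tilde\pi_{\alpha_n}$ for all large $n$.*

*Proof.* Let $\mathcal H$ be the space of bounded holomorphic functions on the strip $|\operatorname{Im}x|<\pi/2$, with the supremum norm. For $h\in\mathbb R$, $\sigma=\pm1$ and $\gamma\in(0,1)$, define
$$(G_{h,\sigma,\gamma}f)(x)=f\big(h+\sigma u_\gamma(x)\big).$$
The function $e^{u_\gamma}$ maps the strip onto the disc with diameter $(1,1/\gamma)$. So $h+\sigma u_\gamma$ maps the strip into a compact subset of itself. By Montel's theorem, $G_{h,\sigma,\gamma}$ is a compact operator on $\mathcal H$, and its norm is at most one.

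Similarly, $e^{u_\gamma-u_{\gamma'}}$ takes its values in the disc whose diameter joins $1$ to $\gamma'/\gamma$. Hence $u_{\gamma'}\to u_\gamma$ uniformly as $\gamma'\to\gamma$. By Cauchy's estimates, $G_{h,\sigma,\gamma}$ is continuous in $(h,\gamma)$ in operator norm.

By (9), the action of $L$ on test functions is $A=b\,\mathbb E\,G_{h,\sigma,\gamma}$. This operator is compact and preserves the constants.

Suppose that $f-Af$ is constant. Then $f$ annihilates $(I-L)X_0$, which is all of $X_0$ by Proposition 6. So $f$ is constant. By the Fredholm alternative, $I-A$ is invertible on $\mathcal H/\mathbb C$.

Put $v_n=\mu_n-\tilde\pi_{\alpha_n}$. Subtracting the two fixed point equations gives
$$v_n=\int_0^1DT_{\alpha_n}\big(\tilde\pi_{\alpha_n}+tv_n\big)v_n\,dt .$$
So $v_n(f)=v_n(A_nf)$ for $f\in\mathcal H$, where $A_n$ is the corresponding average of the operators in (9), acting on test functions.

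For each $t$, the probability law $\tilde\pi_{\alpha_n}+tv_n$ converges weakly to $\pi$. The associated law of $(h,\gamma)$ therefore converges weakly in $\mathbb R\times(0,1)$. Skorokhod's representation and dominated convergence give $\|A_n-A\|\to0$.

For large $n$, the operator $I-A_n$ is therefore invertible on $\mathcal H/\mathbb C$. The measure $v_n$ annihilates its range and the constants, so it annihilates $\mathcal H$. In particular $v_n(e^{i\xi x})=0$ for all real $\xi$, and $v_n=0$. ∎

### 3.2 The physical branch and the condensation threshold

At zero temperature we must also prevent the fields from escaping to infinity.

**Lemma 8.** *Let $\alpha_n\to\alpha_0\in(0,\alpha_s)$, and let $\mu_n$ be fixed points of $T_{\alpha_n}$ with $\sup_nP_{\alpha_n}(\mu_n)<\infty$. Along a subsequence, $\mu_n$ converges weakly to a fixed point $\mu$ of $T_{\alpha_0}$, and $P_{\alpha_n}(\mu_n)\to P_{\alpha_0}(\mu)$.*

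*Proof.* For $\beta<\infty$ we have $u\le\beta$, so the sequence is tight. Let $\beta=\infty$. Differentiating (2) in the density gives
$$\partial_aP_a(\mu_n)=-K\,C(T_a\mu_n,\mu_n,\dots,\mu_n)+(K-1)\,c(\mu_n).$$
For $a\ge\alpha_n$, formula (8) gives the inequality of measures $T_a\mu_n\ge e^{-K(a-\alpha_n)}\mu_n$. Hence
$$\partial_aP_a(\mu_n)\le-\tfrac12c(\mu_n)\qquad\text{for }0\le a-\alpha_n\le\frac1{2K^2}.$$

Fix $0<\eta\le1/(2K^2)$ with $\alpha_0+\eta<\alpha_s$. Below $\alpha_s$, Lemma 2 with $\phi=\varepsilon=0$ shows that $P_a\ge0$. So for large $n$,
$$0\le P_{\alpha_n+\eta}(\mu_n)\le P_{\alpha_n}(\mu_n)-\tfrac\eta2\,c(\mu_n).$$
Thus $c(\mu_n)$ is bounded. On the other hand,
$$c(\mu_n)\ge-\mu_n([R,\infty))^K\log\big(1-\zeta(R)^K\big).$$
Since $\mu_n$ is symmetric, the sequence is tight.

A weak limit is a fixed point, because $T_\alpha\mu$ is weakly continuous in $(\alpha,\mu)$. By Lemma 1 the convergence holds in $W_1$, so the values of $P$ converge. ∎

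*Proof of parts 2–4 of the Theorem, away from $\alpha_p$.* Note first that $\alpha_c\le\alpha_s$. Let $\alpha_0\in(0,\alpha_c]$, with $\alpha_0\ne\alpha_p$ and $\alpha_0<\alpha_s$.

There is a coercive fixed point $\pi$ at $\alpha_0$. For $\alpha_0<\alpha_c$ it is $\pi_{\alpha_0}$. For $\alpha_0=\alpha_c$, apply Lemma 8 to $\pi_{\alpha_n}$ with $\alpha_n\uparrow\alpha_c$, using $s\le\log2$, and pass to the limit in (6). Let $\tilde\pi_\alpha$ be the branch (14) through $\pi$.

Let $\alpha_n\to\alpha_0$, and let $\mu_n$ be fixed points of $T_{\alpha_n}$. We claim that
$$\limsup_nP_{\alpha_n}(\mu_n)\le P_{\alpha_0}(\pi)\quad\Longrightarrow\quad\mu_n=\tilde\pi_{\alpha_n}\ \text{ for all large }n.\tag{15}$$
Indeed, by Lemma 8 every subsequence has a weak limit point that minimizes $P_{\alpha_0}$. By Proposition 3 this limit is $\pi$. So $\mu_n\to\pi$ weakly, and Lemma 7 applies.

For $\alpha_n<\alpha_c$, the laws $\mu_n=\pi_{\alpha_n}$ satisfy the hypothesis of (15), because $P_{\alpha_n}(\pi_{\alpha_n})\le P_{\alpha_n}(\pi)$. Therefore, for all $\alpha<\alpha_c$ close to $\alpha_0$,
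$$\pi_\alpha=\tilde\pi_\alpha,\qquad s(\alpha)=P_\alpha(\tilde\pi_\alpha).\tag{16}$$
The right sides are analytic in a full neighbourhood of $\alpha_0$. This proves the analyticity in part 2, all of part 3, and the continuation in part 4.

Finally, suppose that the free entropy exists and is analytic in a neighbourhood of $\alpha_c$. Then $\alpha_p<\alpha_c<\alpha_s$, so (16) holds just below $\alpha_0=\alpha_c$. By the identity theorem, $s(\alpha)=P_\alpha(\tilde\pi_\alpha)$ in a whole neighbourhood of $\alpha_c$. Each $\tilde\pi_\alpha$ is a fixed point, so all these densities are replica symmetric. This contradicts the definition of $\alpha_c$. ∎

### 3.3 The percolation threshold

At $\alpha_p$ the inequality (11) fails. It remains to prove that $s$ is $C^\infty$ there.

A symmetric law has $\mathbb E\zeta=1/2$. Changing one incoming field at a time and using (1), we find for symmetric $\mu,\mu'\in\mathcal P_1$ that
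$$W_1(T_\alpha\mu,T_\alpha\mu')\le b\,2^{-(K-2)}\,W_1(\mu,\mu').$$
For $b\le3/2$ the constant is at most $3/4$, so the fixed point is unique. The entire functions $f_n(\alpha)=P_\alpha(T_\alpha^n\delta_0)$ converge uniformly to its Bethe free entropy, and
$$|f_{n+1}(\alpha)-f_n(\alpha)|=O\big((3/4)^n\big)\qquad\text{for }0<b\le3/2.\tag{17}$$
The limit is continuous, as used in Section 1.3. It equals $s$ near $\alpha_p$.

Fix $\Lambda>1$. We have $K(K-1)\alpha_p=1$ and $K\alpha_p\le1/2$. So there are a complex disc around $\alpha_p$ and a number $y_*>0$ such that, for $\alpha$ in the disc and $0\le y\le y_*$,
$$K|\alpha|\big(e^{(K-1)y}-1\big)\le\Lambda y,\qquad K|\alpha|e^{(K-1)y}\le\tfrac34 .$$

Suppose that $|\mu|\le e^y\rho$ for a probability law $\rho$, and put $a=|\alpha|e^{(K-1)y}$. Then (8) gives
$$|T_\alpha\mu|\le e^{y'}\,T_a\rho,\qquad y'=K(a-\operatorname{Re}\alpha)\le\Lambda y+K|\operatorname{Im}\alpha|.$$
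By (1), the first absolute moment of $T_a\rho$ is at most $\frac34(\log2+\rho(|h|))$.

We iterate these bounds from $y=0$ and $\rho=\delta_0$. They show that $\|T_\alpha^n\delta_0\|$, and hence $f_n(\alpha)$, is bounded uniformly in $n$ on the part of the disc where
$$K|\operatorname{Im}\alpha|\le y_*(\Lambda-1)\Lambda^{-n}.$$
By Cauchy's estimates, $f_n^{(j)}=O(\Lambda^{jn})$ for each $j$ on a fixed real interval around $\alpha_p$.

On this interval we use the Landau–Kolmogorov inequality
$$\|g^{(j)}\|_\infty\le C_j\big(\|g\|_\infty+\|g\|_\infty^{1/2}\,\|g^{(2j)}\|_\infty^{1/2}\big)$$
with $g=f_{n+1}-f_n$. Together with (17), it gives
$$\|f_{n+1}^{(j)}-f_n^{(j)}\|_\infty=O\big((3/4)^{n/2}\Lambda^{jn}\big).$$
Given $j$, choose $\Lambda$ with $\Lambda^{2j}<4/3$. These bounds are then summable for all orders up to $j$, so $s$ is $C^j$ near $\alpha_p$. Since $j$ is arbitrary, the proof of the Theorem is complete. ∎

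### 3.4 An example: long clauses

Let $\beta=\infty$ and let $K$ be large. He, Li and Yang (2026, Theorems 1.1 and 1.3, and Lemma 2.2) consider the free-boundary fixed point $\mu_\alpha$ and its Bethe entropy $\mathcal B(\alpha)=P_\alpha(\mu_\alpha)$, which is continuous in $\alpha$. They find a density
$$\alpha_\dagger=2^K\log2-\tfrac32\log2+o_K(1)<\alpha_s$$
with the following properties:

- For $\alpha<\alpha_\dagger$, $N^{-1}\log Z\to\mathcal B(\alpha)$ in probability.
- For $\alpha_\dagger<\alpha\le2^K\log2$, $N^{-1}\log Z$ lies a positive constant below $\mathcal B(\alpha)$ with high probability.
- It is the threshold at which two independent uniform solutions acquire a non-vanishing probability of lying within Hamming distance $N/K^3$.

**Corollary.** *For large $K$ we have $\alpha_c=\alpha_\dagger$. The entropy of the solutions of random K-SAT is real-analytic on the whole interval*
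$$\frac1{K(K-1)}<\alpha<\alpha_\dagger=2^K\log2-\tfrac32\log2+o_K(1),$$
*and it is not analytic at $\alpha_\dagger$.*

*Proof.* The first property gives $\alpha_c\ge\alpha_\dagger$. Suppose that the inequality is strict, and take $\alpha_n\downarrow\alpha_\dagger$. Both $\mathcal B$ and $s$ are then continuous at $\alpha_\dagger$, so $\mathcal B(\alpha_n)\to s(\alpha_\dagger)$. By (15) and (16), $\mu_{\alpha_n}=\pi_{\alpha_n}$ for large $n$. Hence $s(\alpha_n)=\mathcal B(\alpha_n)$, which contradicts the second property. So $\alpha_c=\alpha_\dagger$, and the Theorem gives the rest. ∎

This interval contains the Gibbs uniqueness threshold $(2+o_K(1))\log K/K$ (Montanari and Shah, 2007). It also contains the clustering threshold $(1+o_K(1))2^K\log K/K$ (Wang, Yin, Yu and Zhang, 2026). At both thresholds, the entropy and the law of the cavity fields are therefore analytic functions of the clause density.
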